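\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Assump}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Concentration of the singular Yamabe flow]{The Yamabe flow on singular spaces: sharp energy threshold, mass, and Einstein classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the concentration--compactness dichotomy of Carron, Lye and Vertman for the Yamabe flow on singular spaces. Either the entire flow converges, or it concentrates along every sequence of times. It converges if the initial energy is at most the local Yamabe constant $Y_\ell$. This bound is optimal in every dimension, even when the Yamabe constant is strictly below $Y_\ell$, which answers a question of these authors negatively. For arbitrary initial energy, we show that a conical point of positive mass is never a concentration point, whatever its link, while negative mass always produces a non-convergent flow. We also prove convergence in every singular Einstein class with cone angles at most $2\pi$.
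\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Hamilton's approach to the Yamabe problem deforms a metric of unit volume by
\begin{equation}\label{eq:YF}
\partial_t g=-(S-\sigma)g,\qquad \sigma=\int_M S\,d\Vol_g,
\end{equation}
where $S$ is the scalar curvature of $g$. On closed manifolds with positive Yamabe constant, Ye \cite{Ye} proved convergence in the locally conformally flat case. Schwetlick--Struwe \cite{SS} and Brendle \cite{B1,B2} went beyond that case by combining an analysis of bubbles with the positive mass theorem.

On singular spaces, Akutagawa, Carron and Mazzeo \cite{ACM} found Yamabe minimizers when the Yamabe constant $Y$ is below the local Yamabe constant $Y_\ell$. If $Y=Y_\ell$ there may be none \cite{V,AM}. The flow was studied in \cite{BV} for $Y<0$, and its long-time existence for $Y>0$ in \cite{LV}. The closest work to ours is that of Carron, Lye and Vertman \cite{CLV}. They proved a concentration--compactness dichotomy for subsequences, and they asked whether $Y<Y_\ell$ forces convergence and how convergence is related to the mass \cite[Remarks 6.1 and 6.2]{CLV}. We fix their setting before stating our results.

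\subsection{Normalized Yamabe flow and Yamabe constant}
Let $(M,g_0)$ be a connected Riemannian manifold of dimension $n\ge3$, with volume measure $\mu$ and metric completion $(\Mb,d)$. Put
\[
\alpha=\tfrac{n-2}{2},\quad N=\tfrac{2n}{n-2},\quad p=N-1,\quad c_n=\tfrac{4(n-1)}{n-2},\quad L=-c_n\Delta_0+S_0 .
\]
The metric $g=u^{p-1}g_0$ has $d\Vol_g=u^Nd\mu$ and $Lu=Su^p$. Along \eqref{eq:YF},
\begin{gather}
\partial_tu^p=\tfrac{n+2}{4}(\sigma u^p-Lu),\qquad \partial_t\,d\Vol_g=-\tfrac n2(S-\sigma)\,d\Vol_g,\label{eq:u}\\
\partial_tS=(n-1)\Delta_gS+S(S-\sigma),\qquad \sigma'=-\alpha\|S-\sigma\|^2_{L^2(g)}.\label{eq:S}
\end{gather}
Let $H^1$ be the $H^1$-completion of the Lipschitz functions, and set
\[
E(v)=\int_M\big(c_n|\nabla v|^2+S_0v^2\big)d\mu,\qquad Y=\inf\{E(v):v\in H^1,\ \|v\|_N=1\}.
\]
Then $\sigma(t)$ decreases to some $\sigma_\infty\ge Y$. For $U\subset\Mb$ open, $\cS(U)$ is the infimum of $c_n\|\nabla v\|_2^2$ over $v$ supported in $U$ with $\|v\|_N=1$. We write
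\[
\cS(x)=\lim_{r\to0}\cS(B(x,r)),\qquad Y_\ell=\inf_{x\in\Mb}\cS(x).
\]

\subsection{Admissibility assumptions}
Throughout we make the three assumptions of \cite{CLV}.

\begin{Assump} $Y>0$.\end{Assump}
\begin{Assump} $(M,g_0)$ is admissible in the sense of \cite{CLV}. In particular $\Mb$ is compact and Ahlfors $n$-regular, $C_c^\infty(M)$ is dense in $H^1$, the Sobolev embedding $H^1\subset L^N$ holds, and $S_0\in L^q$ for some $q>\frac n2$.\end{Assump}
\begin{Assump} The scale-invariant $L^2$ Poincar\'e inequality holds on balls.\end{Assump}

Compact stratified spaces with iterated edge metrics qualify if $S_0\in L^q$ and $Y>0$. One has $Y\le Y_\ell$, and $\cS(x)=Y(\Sp^n)$ for $x\in M$ \cite{ACM}.

Let $H^{2,q}$ be the domain of $\Delta_0$ in $L^q$. The class $[g_0]$ consists of the metrics $u^{p-1}g_0$ with $\inf u>0$ and $u\in C^\infty(M)\cap H^{2,q}$, where $q>\frac n2$ may be decreased. Any of them can serve as background metric. A \emph{flow} is a solution of \eqref{eq:YF} starting at a unit volume metric in $[g_0]$. We use the following results, numbered as in the arXiv version of \cite{CLV}.

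\begin{Thm}[\cite{CLV}]\label{thm:CLV}\leavevmode
\begin{enumerate}
\item[(a)] (Theorem 2.8, Proposition 3.6.) The flow exists uniquely for all time, $u>0$ on $\Mb$, and $u\in C^0([0,\infty),H^{2,q})\cap C^\infty((0,\infty),H^{2,q})$.
\item[(b)] (Propositions 3.3, 3.10.) If $S\ge0$ initially, then $S\ge0$ for all time and $\|S\|_{L^{n/2}(g)}$ never exceeds its initial value. For every flow, $\|S-\sigma\|_{L^s(g)}\to0$ if $1<s<\frac n2+1$.
\item[(c)] (Theorem 4.9, Lemma 4.13, proof of Proposition 4.15.) Every sequence $t_k\to\infty$ has a subsequence along which $u\rightharpoonup u_\infty$ in $H^1$ and
\begin{equation}\label{eq:dich}
d\Vol_{g}\rightharpoonup u_\infty^Nd\mu+\sum_{x\in F}\nu_x\delta_x,\qquad \sigma_\infty\nu_x^{2/n}\ge\cS(x),
\end{equation}
with $F$ finite. The limit $u_\infty\in H^{2,q}$ solves $Lu_\infty=\sigma_\infty u_\infty^p$, and is either zero or positive on $\Mb$. If $F=\varnothing$, the convergence is uniform.
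\end{enumerate}
\end{Thm}

\subsection{Conical points and their mass}

\begin{Def}
A point $o\in\Mb$ is \emph{conical} if, for some background metric in $[g_0]$, a ball $B(o,r_*)$ is a truncated cone over a compact connected space $\overline Z$, and the metric on its regular part $(0,r_*)\times Z$ is scalar flat and of the form $dr^2+r^2k$.
\end{Def}

The link may be singular and need not be Einstein. Regular points with a conformally flat neighbourhood are conical, and so is every point of a cone-manifold of constant curvature.

Fix such a background metric, and a radial cut-off $\chi$ supported in $B(o,r_*)$ and equal to $1$ near $o$. There is a unique $v\in H^{2,q}\subset C^0(\Mb)$ such that $G=\chi r^{2-n}+v$ solves $LG=0$ away from $o$. The \emph{mass} is $m(o)=v(o)$. Thus
\[
G=r^{2-n}+m(o)+o(1)\qquad\text{as }r\to0.
\]

\subsection{The main results}
First, the alternative in Theorem \ref{thm:CLV}(c) does not depend on the sequence.

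\begin{Main}\label{A}
For every flow exactly one of the following holds.
\begin{enumerate}
\item[i)] $u(t)$ converges in $H^{2,q}$, hence uniformly, to a positive solution of $Lu_\infty=\sigma_\infty u_\infty^p$. We then say that the flow converges.
\item[ii)] $F\neq\varnothing$ for every limit \eqref{eq:dich}, and $\max u(t)\to\infty$.
\end{enumerate}
If $\sigma(0)\le Y_\ell$, the flow converges.
\end{Main}

In \cite[Propositions 4.17 and 5.1]{CLV}, subsequences converge under the stronger hypothesis $\|S_+(0)\|_{L^{n/2}}<Y_\ell$, and convergence of the entire flow requires an eigenvalue condition on the limit. The next two theorems have no energy restriction.

\begin{Main}\label{B}
Let $o$ be a conical point.
\begin{enumerate}
\item[(a)] If $m(o)>0$, then for every flow $u$ is bounded on a neighbourhood of $o$, uniformly in time. In particular $o\notin F$.
\item[(b)] If $m(o)<0$, then for every $\eps>0$ there is a flow with $\sigma(0)<\cS(o)+\eps$ for which every limit \eqref{eq:dich} is a single Dirac mass located in $B(o,\eps)$.
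\end{enumerate}
\end{Main}

\begin{Cor}\label{cor}
Let $P_+$ be the set of conical points of positive mass. The flow converges if $\sigma(0)\le\inf_{x\notin P_+}\cS(x)$. If all points are conical, then $m>0$ everywhere is sufficient, and $m\ge0$ everywhere is necessary, for the convergence of all flows.
\end{Cor}

Call $M$ \emph{almost convex} if almost every pair $(y,z)\in M\times M$ is joined by a geodesic in $M$ of length $d(y,z)$. This holds on stratified spaces with Ricci curvature bounded below and codimension two cone angles at most $2\pi$ \cite[Section 4]{BKMR}.

\begin{Main}\label{C}
Assume $\mathrm{Ric}_{g_0}=(n-1)g_0$ and that $M$ is almost convex. Along every flow $g=e^{2w}g_0$, the quantity
\[
K(t)=\sup_{y\ne z}\frac{\sinh\big(\frac12|w(z,t)-w(y,t)|\big)}{\sin\big(\frac12d(y,z)\big)}
\]
is finite and non-increasing for $t>0$, and the flow converges. If $\operatorname{diam}\Mb<\pi$, then $w$ converges uniformly and exponentially fast to a constant.
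\end{Main}

Finally, the bound in Theorem \ref{A} cannot be raised, and $Y<Y_\ell$ does not imply convergence.

\begin{Main}\label{D}
For every $n\ge3$ there is a compact stratified space with bounded scalar curvature and $0<Y<Y_\ell$ which carries, for every $\eps>0$, a non-convergent flow with $\sigma(0)<Y_\ell+\eps$. For $n\ge4$ the singularities can be taken to be two cone points, and $Y/Y_\ell$ arbitrarily small.
\end{Main}

Theorem \ref{A} (Section \ref{sec:A}) uses Simon's method \cite{Si}, applied to the smooth flow in \cite{B1,CCR}. Theorem \ref{B} (Section \ref{sec:B}) localizes Ye's reflection argument \cite{Ye}, in the spirit of the elliptic method of moving spheres \cite{LZ,LZh}. It needs no classification of bubbles. The sign of the mass also governs elliptic compactness on four-orbifolds \cite{JV}. Convergence and bubbling for flows with a potential on smooth manifolds are studied in \cite{KM,CM}, by expansions around standard bubbles. Theorem \ref{C} (Section \ref{sec:C}) uses the two-point maximum principle of Andrews--Clutterbuck \cite{AC}, with the modulus of continuity that reflections produce on the round sphere. Section \ref{sec:D} contains the examples.

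\section{Analytic tools and uniform bounds for scalar curvature}

\subsection{Analytic tools}
We use three standard facts; see \cite[Section 4.1]{CLV} and \cite{ACM2}.

\begin{enumerate}
\item[(T1)] $E^{1/2}$ is an equivalent norm on $H^1$, so the weak maximum principle holds for $L$ on open sets. The embedding $H^1\subset L^2$ is compact, $H^{2,q}$ embeds in $H^1$ and in a H\"older space, and $L\colon H^{2,q}\to L^q$ is an isomorphism.
\item[(T2)] Weak solutions of $-\Delta_0v=Vv$, with $V$ bounded in $L^s$ for some $s>\frac n2$, satisfy local $L^2$--$L^\infty$ and H\"older estimates. Non-negative ones satisfy the Harnack inequality.
\item[(T3)] Let $u\ge0$ be a locally bounded solution of $Lu=Su^p$ on $U$, with $|S|\le\Lambda$. If $\int_Uu^N$ is small in terms of $\Lambda$, then $\sup_{U'}u\le C\|u\|_{L^N(U)}$ for $U'\Subset U$.
\end{enumerate}
For (T3), test with $\zeta^2u^{p}$ for a cut-off $\zeta$ and absorb the nonlinear term. This bounds $u$ locally in $L^{N^2/2}$, and (T2) applies. On a cone, all these estimates can be transported by dilations. We also record that, for Lipschitz $\zeta$,
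\begin{equation}\label{eq:cut}
E(\zeta u)=\int_M\zeta^2S\,d\Vol_g+c_n\int_M|\nabla\zeta|^2u^2\,d\mu .
\end{equation}

\subsection{Bounds for the scalar curvature}

\begin{Prop}\label{prop:S}
Let $\eps_0=Y/(4n)$. Suppose that $\|S(t_0)\|_\infty\le\Lambda_0$ and that $\|S-\sigma\|_{L^{n/2}(g)}\le\eps_0$ on $[t_0,t_1]$. Then $\|S\|_\infty\le\Lambda(n,Y,\Lambda_0)$ on $[t_0,t_1]$. Moreover $\|S-\sigma\|_\infty\to0$ along every flow.
\end{Prop}

\begin{proof}
All norms refer to $g(t)$. By Theorem \ref{thm:CLV}(a), $S$ is bounded at positive times. It is continuous at $t_0$ in every $L^s$, $s<\infty$; if $t_0=0$, take $g(0)$ as background metric to see this. Conformal invariance of $Y$ and H\"older's inequality give
\begin{equation}\label{eq:sob}
\tfrac Y2\|f\|_N^2\le c_n\|\nabla f\|_2^2+\Lambda_0\|f\|_2^2 .
\end{equation}
For $f=|S|^{n/2}$ we obtain from \eqref{eq:u}, \eqref{eq:S} and \eqref{eq:sob}
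\[
\frac d{dt}\|f\|_2^2=-\frac{4(n-1)^2}{n}\|\nabla f\|_2^2+\frac n2\int(S-\sigma)f^2\le-\frac Y8\|f\|_N^2+\frac{\Lambda_0}2\|f\|_2^2 .
\]
Since $\|f\|_1\le(\Lambda_0+\eps_0)^{n/2}$, interpolation bounds the right side by $C-\|f\|_2^2$. So $\|S\|_n$ and $|\sigma'|$ are bounded in terms of $n,Y,\Lambda_0$.

On an interval $I\subset[t_0,t_1]$ of length at most $1$, let $h=|S-\sigma|+\sup_I|\sigma'|$. Then $\partial_th-(n-1)\Delta_gh\le(1+|S|)h$ weakly. For $\beta\ge2$ we have
\[
\int(1+|S|)h^\beta\le C\|h^{\beta/2}\|_2\|h^{\beta/2}\|_N .
\]
Testing with $h^{\beta-1}$ and using \eqref{eq:sob} therefore gives
\[
\frac d{dt}\|h^{\beta/2}\|_2^2+c\|h^{\beta/2}\|_N^2\le C\beta^2\|h^{\beta/2}\|_2^2 .
\]
Moser iteration yields $\sup_I\|h\|_\infty\le C\|h(t_0)\|_\infty$ if $I$ starts at $t_0$, and $\|h(t)\|_\infty\le C\sup_I\|h\|_2$ if $I=[t-1,t]$. This proves the first claim. By Theorem \ref{thm:CLV}(b), the hypotheses hold on $[t_0,\infty)$ for large $t_0$, and $\sup_{[t-1,t]}\|h\|_2\to0$. This proves the second.
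\end{proof}

\section{The dichotomy for the entire flow}\label{sec:A}

Let $u_\infty$ be a positive solution of $Lu_\infty=\sigma_\infty u_\infty^p$. Put $J(u)=\frac12E(u)-\frac{\sigma_\infty}N\int u^Nd\mu$, so that $J'(u)=Lu-\sigma_\infty u^p$.

\begin{Lem}\label{lem:LS}
There are $\theta\in(0,\frac12]$ and a neighbourhood $\mathcal U$ of $u_\infty$ in $H^{2,q}$ on which $|J(u)-J(u_\infty)|^{1-\theta}\le C\|J'(u)\|_{H^{-1}}$.
\end{Lem}

\begin{proof}
The map $J'\colon H^{2,q}\to L^q$ is analytic near $u_\infty$, because $\inf u_\infty>0$. The symmetric operator $J''(u_\infty)$ is a compact perturbation of $L$, both from $H^1$ to $H^{-1}$ and from $H^{2,q}$ to $L^q$. Its kernel $\mathcal K$ is finite dimensional, and lies in $H^{2,q}$ by (T2). If $\Pi$ is the $L^2$-projection onto $\mathcal K$, then $J''(u_\infty)+\Pi$ is injective, hence invertible in both settings. So $\Psi(u)=J'(u)+\Pi(u-u_\infty)$ has an analytic local inverse, and
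\[
\|u-v\|_{H^1}\le C\|\Psi(u)-\Psi(v)\|_{H^{-1}}
\]
for $u,v$ near $u_\infty$ in $H^{2,q}$.

Given $u$, let $\xi=\Pi(u-u_\infty)$ and $v=\Psi^{-1}(\xi)$. Then $\Psi(u)-\Psi(v)=J'(u)$. Consequently
\[
\|J'(v)\|_{H^{-1}}\le C\|J'(u)\|_{H^{-1}},\qquad |J(u)-J(v)|\le C\|J'(u)\|_{H^{-1}}^2 .
\]
The gradient at $\xi$ of the analytic function $J\circ\Psi^{-1}|_{\mathcal K}$ is bounded by $C\|J'(v)\|_{H^{-1}}$. The finite dimensional \L ojasiewicz inequality for this function gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $F\ne\varnothing$ for every limit, then $u$ is unbounded along every sequence $t_k\to\infty$, which is case ii). Otherwise $u(t_k)\to u_\infty>0$ uniformly for some $t_k\to\infty$. Put $D(t)=\|u(t)^{N/2}-u_\infty^{N/2}\|_{L^2(\mu)}$.

Suppose $s_j\to\infty$ and $D(s_j)\to0$. The limit measure has no atoms, so $u(s_j)\to u_\infty$ uniformly. By Proposition \ref{prop:S}, $Lu(s_j)$ converges uniformly too, so $u(s_j)\to u_\infty$ in $H^{2,q}$. It therefore suffices to show $D(t)\to0$. It also follows that there are $\delta,T>0$ such that $u(t)\in\mathcal U$ whenever $t\ge T$ and $D(t)\le\delta$.

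We may assume $e=\sigma-\sigma_\infty>0$ for all time, since otherwise the flow becomes stationary. We have $J(u)-J(u_\infty)=e/2$ and $J'(u)=(S-\sigma_\infty)u^p$. At the times just described, Lemma \ref{lem:LS} gives $e^{1-\theta}\le C\|S-\sigma\|_{L^2(g)}+Ce$, and the last term is absorbed if $T$ is large. By \eqref{eq:S} and \eqref{eq:u},
\[
-(e^\theta)'\ge c\|S-\sigma\|_{L^2(g)}=\tfrac{4c}n\|\partial_tu^{N/2}\|_{L^2(\mu)} .
\]
Hence $D(t)\le D(t_k)+Ce(t_k)^\theta$ for $t\ge t_k\ge T$, as long as $D\le\delta$. The right side tends to zero as $k\to\infty$, so $D(t)\to0$. This is case i).

If $\sigma(0)\le Y_\ell$, then either the flow is stationary or $\sigma_\infty<Y_\ell$. In the latter case $F=\varnothing$, because $\cS(x)\le\sigma_\infty$ on $F$ by \eqref{eq:dich}.
\end{proof}

The last paragraph also shows that Corollary \ref{cor} follows from Theorem \ref{B}.

\section{The role of the mass}\label{sec:B}

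\subsection{Analysis near a conical point}
Write $B_r=B(o,r)$, $\Sigma_r=\partial B_r$ and $m=m(o)$. Let $\bar v(r)$ be the mean of $v$ over $\Sigma_r$. Testing with radial functions shows that averaging commutes with $\Delta_0$. In particular $\bar G=r^{2-n}+m$ on $(0,r_*)$. By (T1) and (T2), $G>0$.

\begin{Lem}\label{lem:G}
Let $h_j\ge0$ solve $Lh_j=V_jh_j$ on open sets exhausting $\Mb\setminus\{o\}$, with $V_j\to0$ locally uniformly. If $\min_{\Sigma_r}h_j$ is bounded for some fixed $r$, then a subsequence converges locally uniformly to $aG$ with $a\ge0$.
\end{Lem}

\begin{proof}
By (T2) and the Caccioppoli inequality, a subsequence converges to a solution $h\ge0$ of $Lh=0$ on $\Mb\setminus\{o\}$. Let $a=\inf h/G$ and $\tilde h=h-aG\geq0$. The maximum principle shows that $\min_{\Sigma_r}\tilde h/G\to0$ as $r\to0$. The link is connected, so the Harnack inequality holds on $\Sigma_r$ with a constant independent of $r$. Thus $\max_{\Sigma_r}\tilde h/G\to0$, and $\tilde h=0$ by the maximum principle.
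\end{proof}

\begin{Lem}\label{lem:mean}
There are $C_*,\gamma>0$, depending only on the cone, with the following property. Let $u>0$ solve $-\Delta_0u=Vu$ on $B_{4R}\subset B_{r_*}$ with $V\ge0$ bounded, and let $0<\kappa\le\frac12$. Then
\[
\min_{\Sigma_{\kappa R}}u\ge(1-C_*\kappa^\gamma)\,\bar u(R).
\]
If $R^2\sup V\le1$, then also $\max_{\Sigma_{\kappa R}}u\le(1+C_*\kappa^\gamma+C_*R^2\sup V)\,\bar u(R)$.
\end{Lem}

\begin{proof}
The harmonic replacement $h$ of $u$ in $B_R$ satisfies $0\le h\le u$ and $h(o)=\bar u(R)$. The first claim is (T2) for $h$. For the second, (T2) gives $u\le C\bar u(R)$ on $B_{2R}$ and $|u-u(o)|\le C\kappa^\gamma\bar u(R)$ on $\Sigma_{\kappa R}$. The radial equation for $\bar u$ gives $u(o)-\bar u(R)\le\frac{R^2}{2n}\sup_{B_R}Vu$.
\end{proof}

For $0<\lambda<r_0<r_*$ let $A_\lambda=\{\lambda\le r\le r_0\}$, and define on $A_\lambda$ the Kelvin transform
\[
u_\lambda(r,z)=(\lambda/r)^{n-2}u(\lambda^2/r,z).
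\]
The inversion is conformal and the cone is scalar flat. So this transform preserves harmonic functions, superharmonic functions, and equation \eqref{eq:u}. If $r_1<r_2$ and $\lambda^2=r_1r_2$, then
\begin{equation}\label{eq:mono}
r_2^\alpha\,u_\lambda(r_2,z)=r_1^\alpha\,u(r_1,z).
\end{equation}

\begin{Lem}\label{lem:comp}
Let $u$ be a flow. If $u_\lambda\le u$ on $A_\lambda\times\{t_0\}$ and on $\Sigma_{r_0}\times[t_0,t_1]$, then $u_\lambda\le u$ on $A_\lambda\times[t_0,t_1]$. The same holds with all inequalities reversed.
\end{Lem}

\begin{proof}
The two functions agree on $\Sigma_\lambda$. Test the difference of their equations with $\min\{(u_\lambda-u)_+/\eta,1\}$, discard the gradient term, and let $\eta\to0$. For almost every $t$ this gives
\[
\frac d{dt}\int_{A_\lambda}(u_\lambda^p-u^p)_+\le\frac{n+2}4\,\sigma\int_{A_\lambda}(u_\lambda^p-u^p)_+ .
\]
Gronwall's inequality concludes. The reversed case is symmetric.
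\end{proof}

In both parts of Theorem \ref{B}, the sign of the mass makes an inequality on $A_\lambda$ strict on $\Sigma_{r_0}$. The boundary hypothesis of Lemma \ref{lem:comp} can then never fail for a first time.

\subsection{Positive mass prevents concentration}

\begin{proof}[Proof of Theorem \ref{B}(a)]
Since $m>0$, we can fix $r_0<r_*$ and $\delta>0$ with $r_0^{n-2}G\ge1+2\delta$ on $\Sigma_{r_0}$. By Proposition \ref{prop:S} there are $T,\Lambda>0$ with $0\le S\le\Lambda$ for $t\ge T$.

\medskip\noindent\textbf{Step 1: A linear estimate.}
We claim that for all small $\rho$, every positive $u\in H^{2,q}$ with $Lu\ge0$ satisfies
\begin{equation}\label{eq:lin}
r_0^{n-2}\min_{\Sigma_{r_0}}u\ge(1+\delta)\rho^{n-2}\bar u(\rho).
\end{equation}
Suppose that $u_j$ violates this with $\rho_j\to0$, and normalize $\rho_j^{n-2}\bar u_j(\rho_j)=1$. Let $h_j$ solve $Lh_j=0$ outside $\overline B_{\rho_j}$ with the boundary values of $u_j$. Then $0\le h_j\le u_j$, so Lemma \ref{lem:G} gives $h_j\to aG$ along a subsequence. On $[\rho_j,r_*)$ we have $\bar h_j=a_jr^{2-n}+b_j$, with $a_j\to a$ and $b_j\to am$. The normalization reads $a_j+b_j\rho_j^{n-2}=1$, so $a=1$. Then $r_0^{n-2}\min_{\Sigma_{r_0}}u_j\ge1+2\delta-o(1)$, a contradiction.

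Fix $\rho\le r_0/2$ satisfying \eqref{eq:lin} and $C_*(\rho/r_0)^\gamma\le\delta/4$.

\medskip\noindent\textbf{Step 2: Starting the reflection.}
At time $T$ we have $c\le u\le C$ and $0\le-\Delta_0u\le C$ on $B_{r_*}$. Let $h$ be the harmonic replacement of $u$ in $B_\lambda$, so that $h\le u\le h+C(\lambda^2-r^2)$. Let $\psi=1-(\lambda/r)^{n-2}$. On $A_\lambda$ the function $u-h_\lambda$ is superharmonic. It vanishes on $\Sigma_\lambda$, and it is at least $c/2$ on $\Sigma_{r_0}$ if $\lambda$ is small. Hence $u-h_\lambda\ge\frac c2\psi$. On the other hand
\[
u_\lambda-h_\lambda\le C\lambda^2(1-\lambda^2/r^2)\le2C\lambda^2\psi .
\]
So for every sufficiently small $\lambda_0<\rho$ we have, at time $T$,
\begin{equation}\label{eq:refl}
u_\lambda\le u\ \text{ on }A_\lambda\quad\text{for all }0<\lambda\le\lambda_0,
\end{equation}
with strict inequality on $\Sigma_{r_0}$.

\medskip\noindent\textbf{Step 3: Reflection gives an upper bound.}
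We show that \eqref{eq:refl} at a time $t\ge T$ implies
\begin{equation}\label{eq:tail}
u\le C\lambda_0^{-\alpha}\quad\text{on }B_{\theta\lambda_0},
\end{equation}
where $C,\theta>0$ depend only on $\Lambda$ and the cone. After a dilation we may take $\lambda_0=1$. By \eqref{eq:mono}, $r^\alpha u$ is non-decreasing in $r\le1$. We have $u^Nd\mu=(r^\alpha u)^N\frac{dr}r\,d\Vol_k$ and total volume $1$, so the $g$-volume of $B_{2r}\setminus B_{r/2}$ is at most $\log4/|\log2r|$. By (T3) at scale $r$, there is $\theta$ such that
\[
r^\alpha u\le1,\qquad V:=c_n^{-1}Su^{p-1}\le\tfrac34\alpha^2r^{-2}\qquad\text{for }r\le2\theta .
\]
The function $b=(2\theta r)^{-\alpha/2}$ solves $-\Delta_0b=\frac34\alpha^2r^{-2}b$, and $f=(u-b)_+$ vanishes near $o$ and on $\Sigma_{2\theta}$. Testing with $f$ on $B_{2\theta}$ gives $\int|\nabla f|^2\le\frac34\alpha^2\int r^{-2}f^2$. Hardy's inequality, whose constant is $\alpha^2$, forces $f=0$. Thus $u\le b$ and $V\le C/r$. So $V$ is bounded in $L^s$ for $s<n$, and (T2) gives \eqref{eq:tail}.

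\medskip\noindent\textbf{Step 4: The reflection persists.}
Suppose \eqref{eq:refl} holds at a time $t\ge T$. Let $\lambda\le\lambda_0$ and $R=\lambda^2/\rho$. If $\lambda_0\le\theta\rho/4$, then \eqref{eq:tail} gives $R^2V\le C\lambda_0^2/\rho^2$ on $B_{4R}$. We fix $\lambda_0$, independently of $t$, so small that this is at most $\min\{1,\delta/(4C_*)\}$. Lemma \ref{lem:mean} with $\kappa=\rho/r_0$, then \eqref{eq:refl}, then \eqref{eq:lin} give
\[
r_0^{n-2}\max_{\Sigma_{r_0}}u_\lambda\le(1+\tfrac\delta2)\rho^{n-2}\bar u_\lambda(\rho)\le(1+\tfrac\delta2)\rho^{n-2}\bar u(\rho)<r_0^{n-2}\min_{\Sigma_{r_0}}u .
\]
On $\Sigma_{r_0}$, the function $u-u_\lambda$ is jointly continuous in the point, in $t$ and in $\lambda\in[0,\lambda_0]$, where we set $u_\lambda=0$ for $\lambda=0$. It is positive at time $T$. At a first time where it has a zero, Lemma \ref{lem:comp} would give \eqref{eq:refl}, contradicting the last display. So \eqref{eq:refl} and \eqref{eq:tail} hold for all $t\ge T$.
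\end{proof}

\subsection{Negative mass produces concentration}

\begin{proof}[Proof of Theorem \ref{B}(b)]
We may decrease $\eps\le1$. By uniform convexity of $L^{n/2}$, we can assume that for unit volume metrics
\begin{equation}\label{eq:uc}
\cS(o)-\eps\le\sigma\le\|S\|_{L^{n/2}(g)}\le\cS(o)+\eps\quad\Longrightarrow\quad\|S-\sigma\|_{L^{n/2}(g)}\le\eps_0 .
\end{equation}
Here we use that $\|\frac12(S+\sigma)\|_{L^{n/2}(g)}\ge\sigma$. By dilation, $\cS(B_r)=\cS(o)$ for all $r\le r_*$. Below we choose small parameters $\eta,\lambda_1,\tau$, in this order.

\medskip\noindent\textbf{Step 1: Initial data.}
Take a nearly optimal $\varphi\in C_c^\infty((0,1)\times Z)$ for $\cS(o)$ with $\|\varphi\|_N=1$. Approximating $|\varphi|^{p-1}$, we find $0\le V\in C_c^\infty((0,1)\times Z)$ with
\[
\|V\|_{n/2}=1,\qquad c_n\|\nabla\varphi\|_2^2<(\cS(o)+\eps)\int V\varphi^2 .
\]
Let $V_\tau=\tau^{-2}V(r/\tau,z)$. Let $u^\tau>0$ minimize $E(v)/\int V_\tau v^2$ over $H^1$, normalized by $\|u^\tau\|_N=1$. Then $Lu^\tau=\kappa_\tau V_\tau u^\tau$ with $0<\kappa_\tau<\cS(o)+\eps$. The corresponding metric lies in $[g_0]$, and it has $S\ge0$ and $\sigma\le\|S\|_{L^{n/2}(g)}=\kappa_\tau$.

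The Harnack inequality, together with $\|u^\tau\|_N=1$ and $Y\le\kappa_\tau\int V_\tau(u^\tau)^2$, shows that $u^\tau$ is comparable to $\tau^{-\alpha}$ on $B_\tau$. So $S\le\Lambda_0$ with $\Lambda_0$ independent of $\tau$. Let $\Lambda$ be the constant from Proposition \ref{prop:S}. By the maximum principle, $u^\tau\le C\tau^\alpha G$ outside $B_\tau$. By Lemma \ref{lem:G}, suitable multiples of $u^\tau$ converge to $G$ locally uniformly away from $o$, as $\tau\to0$.

\medskip\noindent\textbf{Step 2: Strictness on the outer sphere.}
Since $m<0$, we can fix $r_0,\delta$ with $r_0^{n-2}G\le1-2\delta$ on $\Sigma_{r_0}$. Fix $\rho\le r_0/2$ with $C_*(\rho/r_0)^\gamma\le\delta/2$ and $1-2\delta<(1-\delta)\rho^{n-2}\bar G(\rho)$. If $\eta<\rho/2$ is small enough, then every positive $u\in H^{2,q}$ with
\begin{equation}\label{eq:conc}
0\le S\le\Lambda,\qquad\Vol_g(M\setminus B_\eta)\le\eta
\end{equation}
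satisfies $r_0^{n-2}\max_{\Sigma_{r_0}}u\le(1-\delta)\rho^{n-2}\bar u(\rho)$. Indeed, along a sequence with $\eta\to0$, the potentials $Su^{p-1}$ tend to zero locally uniformly away from $o$ by (T3). So multiples of $u$ converge to $G$ by Lemma \ref{lem:G}.

For $\lambda\le\eta$, the first part of Lemma \ref{lem:mean} gives $r_0^{n-2}\min_{\Sigma_{r_0}}u_\lambda\ge(1-\frac\delta2)\rho^{n-2}\bar u_\lambda(\rho)$. Hence, under \eqref{eq:conc} and for each $\lambda\le\eta$,
\begin{equation}\label{eq:strict}
u\le u_\lambda\text{ on }A_\lambda\quad\Longrightarrow\quad u<u_\lambda\text{ on }\Sigma_{r_0}.
\end{equation}

\medskip\noindent\textbf{Step 3: The flow is trapped.}
We claim that the flow starting at $u^\tau$ satisfies, for all time,
\begin{equation}\label{eq:trap}
\Vol_g(M\setminus B_\eta)<\eta,\qquad u<u_\lambda\text{ on }\Sigma_{r_0}\text{ for all }\lambda\in[\lambda_1,\eta].
\end{equation}
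For small $\eta$ and $\lambda\le\eta$ we have $G_\lambda\ge\frac12\lambda^{2-n}>G$ on $\Sigma_{r_0}$. By Step 1, \eqref{eq:trap} thus holds initially if $\tau<\lambda_1$ is small. Initially $u$ is harmonic and $u_\lambda$ is superharmonic on $A_\lambda$, so $u\le u_\lambda$ there.

Suppose \eqref{eq:trap} first fails at time $T$. Fix a cut-off $\zeta$ supported in $B_{r_*}$ and equal to $1$ on $B_{r_0}$. Since $S\ge0$, \eqref{eq:cut} gives on $[0,T]$
\[
\sigma\ge\cS(o)(1-\eta)^{2/N}-C\eta^{2/N}\ge\cS(o)-\eps
\]
if $\eta$ is small. By Theorem \ref{thm:CLV}(b), \eqref{eq:uc} and Proposition \ref{prop:S}, condition \eqref{eq:conc} holds on $[0,T]$. Lemma \ref{lem:comp} gives $u\le u_\lambda$ on $A_\lambda$ at time $T$, for $\lambda\in[\lambda_1,\eta]$. By \eqref{eq:strict}, the second half of \eqref{eq:trap} holds at time $T$.

By \eqref{eq:mono}, $r^\alpha u$ is non-increasing on $[\lambda_1,\eta]$. So $B_\eta\setminus B_{\eta/2}$ has $g$-volume at most $\eps_1=\log2/\log(\eta/2\lambda_1)$. Now let $\zeta$ vanish on $B_{\eta/2}$ and equal $1$ outside $B_\eta$, with $|\nabla\zeta|\le2/\eta$. Then \eqref{eq:cut} gives
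\[
Y\|\zeta u\|_N^2\le\Lambda(\eta+\eps_1)^{2/n}\|\zeta u\|_N^2+C\eps_1^{2/N}.
\]
If $\eta$ and then $\lambda_1$ are small, we get $\Vol_g(M\setminus B_\eta)\le C\eps_1<\eta$. This contradiction proves \eqref{eq:trap}.

\medskip\noindent\textbf{Step 4: The flow does not converge.}
Otherwise its limit $u$ has constant scalar curvature, satisfies \eqref{eq:conc}, and has $u\le u_\eta$ on $A_\eta$. So the closed subset $\mathcal I=\{\lambda:u\le u_\lambda\text{ on }A_\lambda\}$ of $(0,\eta]$ is non-empty.

It is also open. For $\lambda\in\mathcal I$, the function $u_\lambda-u\ge0$ solves a linear equation with bounded potential. By \eqref{eq:strict} and the Harnack inequality, it is positive for $\lambda<r\le r_0$. For $\lambda'$ near $\lambda$, the function $f=(u-u_{\lambda'})_+$ on $A_{\lambda'}$ is therefore supported in a thin shell $W$. Testing with $f$ gives $\|\nabla f\|_2^2\le C\|f\|_2^2\le C\mu(W)^{2/n}\|\nabla f\|_2^2$, so $f=0$.

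Thus $\mathcal I=(0,\eta]$. This is absurd, because $u_\lambda\to0$ on $\Sigma_{r_0}$ as $\lambda\to0$.

\medskip\noindent\textbf{Step 5: The limit measures.}
By Theorem \ref{A}, every limit \eqref{eq:dich} has an atom $x$. Each atom carries volume at least $\nu_0=(Y/(\cS(o)+1))^{n/2}$. So does $u_\infty$ if it is non-zero, because $Y\|u_\infty\|_N^2\le\sigma_\infty\|u_\infty\|_N^N$. We may assume $\eta<\min\{\nu_0,\eps\}$. Then $x\in\overline B_\eta$, hence $\cS(x)\ge\cS(o)$ and
\[
\nu_x\ge\Big(\frac{\cS(o)}{\cS(o)+\eps}\Big)^{n/2}>1-\nu_0
\]
if $\eps$ is small. So the limit is $\delta_x$.
\end{proof}

\section{Einstein criterion for prevention of concentration}\label{sec:C}

We assume the hypotheses of Theorem \ref{C}. Myers' argument applies to almost every pair of points, so $d\le\pi$. We write $x=x(y,z)=\sin(d(y,z)/2)$.

\subsection{A two-point maximum principle}
A function of Khas'minskii type will keep maxima away from the singular set.

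\begin{Lem}\label{lem:psi}
There is a smooth $\psi\ge0$ on $M$ with compact sublevel sets and $\Delta_0\psi\le\psi$.
\end{Lem}

\begin{proof}
If $M$ is compact, take $\psi=0$. Otherwise exhaust $M$ by smooth domains $U_j\Subset M$. Let $h_j$ minimize the $H^1$-norm in $1+H_0^1(U_j)$, so that $0\le h_j\le1$ and $\Delta_0h_j=h_j$ in $U_j$. Since $C_c^\infty(M)$ is dense, $h_j\to0$ in $H^1$, and hence in $C^\infty_{loc}(M)$. Let $\vartheta$ be smooth, concave and non-decreasing, equal to the identity near $0$ and constant on $[\frac34,1]$. Then $\vartheta(h_j)$ is smooth, it equals $\vartheta(1)>0$ outside $U_j$, and $\Delta_0\vartheta(h_j)\le\vartheta'(h_j)h_j\le\vartheta(h_j)$. Sum over a sparse subsequence.
\end{proof}

Fix $t>0$. Then $u=e^{\alpha w}$ is smooth on $M$. By Theorem \ref{thm:CLV}(a), both $w$ and $S$ are continuous on $\Mb$. Hence so is
\begin{equation}\label{eq:Q}
Q:=\frac{\Delta_0u}{\alpha u}=\Delta_0w+\alpha|\nabla w|^2=\frac n2-\frac{e^{2w}S}{2(n-1)} .
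\end{equation}

\begin{Lem}\label{lem:two}
Let $\Omega\in C^2([0,1])$ with $\Omega(0)>0$ and $\Omega'\ge0$. Suppose that $\Phi=w(z)-w(y)-\Omega(x)$ has maximum $0$ on $\Mb\times\Mb$. Then at some maximum point $(y,z)$ we have $x>0$ and, for all $a,b>0$,
\begin{align*}
4\big(b^2Q(z)-a^2Q(y)\big)\le{}&(a+b)^2\big((1-x^2)\Omega''-x\Omega'\big)+\alpha(b^2-a^2)(1-x^2)\Omega'^2\\
&+(n-1)\frac{\Omega'}x\big((a-b)^2-2x^2(a^2+b^2)\big).
\end{align*}
\end{Lem}

\begin{proof}
\textbf{Step 1: Penalization.}
Let $w^\pm=\alpha^{-1}\log(u\pm\eta\psi)$. The function $\Phi_\eta=w^-(z)-w^+(y)-\Omega(x)$, defined where $u(z)>\eta\psi(z)$, attains its maximum at some $(y_\eta,z_\eta)\in M\times M$. We have $\Phi_\eta\le\Phi$, and $\max\Phi_\eta\to0$ as $\eta\to0$. Hence $\eta\psi(y_\eta)$ and $\eta\psi(z_\eta)$ tend to zero, and a subsequence of $(y_\eta,z_\eta)$ converges to a maximum point $(y,z)$ of $\Phi$. Since $\Omega(0)>0$, we have $y\ne z$.

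Put $Q^\pm=\Delta_0w^\pm+\alpha|\nabla w^\pm|^2$. By Lemma \ref{lem:psi},
\[
\liminf Q^-(z_\eta)\ge Q(z),\qquad\limsup Q^+(y_\eta)\le Q(y).
\]
So it suffices to prove the inequality for $b^2Q^-(z_\eta)-a^2Q^+(y_\eta)$, with $\eta$ small and fixed.

\medskip\noindent\textbf{Step 2: Passing to good pairs.}
Near $(y_\eta,z_\eta)$, the distance $d(y,z)$ is the minimum of $d(y,y')+d(y',z')+d(z',z)$ over $y'$ and $z'$ on two small geodesic spheres about $y_\eta$ and $z_\eta$. So $d$ is semiconcave there, and $\Phi_\eta$ is semiconvex. Subtract a quartic term to make the maximum strict, and apply the theorems of Alexandrov and Jensen \cite[Theorem A.2, Lemma A.3]{CIL}. We obtain pairs converging to $(y_\eta,z_\eta)$ at which $d$ is twice differentiable, $\nabla\Phi_\eta=o(1)$ and $\nabla^2\Phi_\eta\le o(1)$.

Jensen's lemma provides sets of positive measure of such pairs. We can therefore take each pair to be joined by a minimizing geodesic in $M$. At these pairs $|\nabla_yd|=|\nabla_zd|=1$, so $d<\pi$.

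\medskip\noindent\textbf{Step 3: Second variation.}
Let $\omega(d)=\Omega(\sin\frac d2)$, and consider such a pair $(y,z)$. The first order condition shows that $|\nabla w^+(y)|$ and $|\nabla w^-(z)|$ equal $\omega'+o(1)$.

Let $e_1,\dots,e_{n-1}$ be a parallel orthonormal normal frame along the geodesic, and let $j(s)=(a\sin(d-s)+b\sin s)/\sin d$. The fields $je_i$ have vanishing first variation of length. Since $\mathrm{Ric}=(n-1)g_0$, their second variations add up to
\[
(n-1)\int_0^d(j'^2-j^2)\,ds=(n-1)\frac{(a^2+b^2)\cos d-2ab}{\sin d}.
\]
This bounds from above the sum of the corresponding second derivatives of $d$. We also move $y$ and $z$ towards each other along the geodesic, with speeds $a$ and $b$. After time $s$, of either sign, their distance is at most $d-(a+b)s$. Summing $\nabla^2\Phi_\eta\le o(1)$ over these $n$ directions and using $\omega'\ge0$, we get
\[
b^2\Delta_0w^-(z)-a^2\Delta_0w^+(y)\le(a+b)^2\omega''+(n-1)\omega'\frac{(a^2+b^2)\cos d-2ab}{\sin d}+o(1).
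\]
Add the gradient terms in $Q^\pm$, and substitute
\[
4\omega''=(1-x^2)\Omega''-x\Omega',\quad4\omega'^2=(1-x^2)\Omega'^2,\quad\frac{4\omega'}{\sin d}=\frac{\Omega'}x,\quad\cos d=1-2x^2 .
\]
The resulting bound is continuous in $x\in(0,1]$, so we may pass to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

\noindent\textbf{Step 1: A Lipschitz bound.}
Let $\Gamma>\|Q\|_\infty$, and suppose that $\delta=\max\big(w(z)-w(y)-\Gamma(4x-x^2)\big)$ is positive. Lemma \ref{lem:two} with $\Omega=\delta+\Gamma(4x-x^2)$ and $a=b=1$ gives
\[
Q(z)-Q(y)\le(1-x^2)\Omega''-nx\Omega'\le-2\Gamma,
\]
which is impossible. So $|w(z)-w(y)|\le4\|Q\|_\infty x$, and $K$ is locally bounded on $(0,\infty)$.

\medskip\noindent\textbf{Step 2: The evolution inequality.}
Let $W=\sinh\frac12(w(z)-w(y))$. Suppose $\max(W-f(x))=0$ at some positive time, where $f\in C^2([0,1])$, $f(0)>0$ and $f'\ge0$. Apply Lemma \ref{lem:two} with $\Omega=2\operatorname{arsinh}f$, $a=e^{\Omega/2}$ and $b=e^{-\Omega/2}$. With $P=\sqrt{1+f^2}$ we have
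\[
a+b=2P,\quad a-b=2f,\quad a^2+b^2=2+4f^2,\quad\Omega'=\frac{2f'}P,\quad\Omega''=\frac{2f''}P-\frac{2ff'^2}{P^3}.
\]
Since $\partial_tw=-\frac12(S-\sigma)$, equation \eqref{eq:Q} gives at the maximum point
\[
\partial_tW=\frac P4\big(S(y)-S(z)\big)=(n-1)e^{-w(y)-w(z)}\Big[nP^2f+\frac P2\big(b^2Q(z)-a^2Q(y)\big)\Big].
\]
By the lemma, the second term in the bracket is at most
\[
(1-x^2)\big(P^2f''-(n-1)ff'^2\big)-P^2xf'+(n-1)\frac{f'}x\big((1-x^2)f^2-x^2P^2\big).
\]
Collecting terms, we obtain at this point
\begin{equation}\label{eq:key}
\begin{gathered}
\partial_tW\le(n-1)e^{-w(y)-w(z)}\big[(1-x^2)P^2f''+(f-xf')H\big],\\
H:=nP^2+(n-1)(1-x^2)\frac{ff'}x .
\end{gathered}
\end{equation}
There $f=W\le K(t)x$, so $0\le H\le n(1+K^2)+(n-1)Kf'$.

\medskip\noindent\textbf{Step 3: Monotonicity and convergence.}
Fix $t_0>0$ and let $\delta(t)=\max(W-K(t_0)x)\ge0$. This function is locally Lipschitz and vanishes at $t_0$. Where it is differentiable, $\delta'=\partial_tW$ at every maximum point. If $\delta(t)>0$, apply \eqref{eq:key} to $f=K(t_0)x+\delta(t)$, for which $f''=0$ and $f-xf'=\delta$. By Step 1, $\delta'\le C\delta$ almost everywhere on compact time intervals. Hence $\delta=0$, that is, $K(t)\le K(t_0)$ for $t\ge t_0$.

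So the oscillation of $w$ is bounded for $t\ge1$. Since the volume is $1$, $w$ is bounded, and the flow converges by Theorem \ref{A}.

\medskip\noindent\textbf{Step 4: Diameter less than $\pi$.}
Now $x\le x_0<1$. Let $K_1=K(1)$, $H_1=n(1+K_1^2)+2(n-1)K_1^2$, $\beta=2H_1/(1-x_0^2)$ and
\[
f_0(x)=x-\frac{e^{\beta x}-1}{2\beta e^\beta}.
\]
Then $\frac12\le f_0'\le1$, $f_0''<0$, and $0\le f_0-xf_0'=\int_0^xs|f_0''|\,ds\le|f_0''(x)|/\beta$. Put $\lambda(t)=2K_1e^{-\kappa(t-1)}$ and $\delta(t)=\max(W-\lambda f_0)$, so that $\delta(1)=0$. If $\delta(t)>0$, take $f=\lambda f_0+\delta$. Then $H\le H_1$, and the bracket in \eqref{eq:key} is at most $-\frac12(1-x_0^2)\lambda|f_0''|+H_1\delta$. Since $w$ is bounded, $\delta'\le(\kappa-c)\lambda+C\delta$ with $c>0$ independent of $\kappa$. For $\kappa=c$ we get $\delta=0$, so $K(t)\le\lambda(t)$. Together with the volume constraint, this proves exponential convergence to a constant. \qed

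\section{Non-convergent examples}\label{sec:D}

\subsection{Cone angles larger than $2\pi$}

\begin{Prop}\label{prop:edge}
Suppose that, for a metric in $[g_0]$, a neighbourhood of $e\in\Mb$ is isometric to a neighbourhood of an edge point of $\R^{n-2}\times C_\beta$, where $C_\beta$ is the flat two-dimensional cone of angle $\beta>2\pi$. Then there are regular conical points of negative mass near $e$.
\end{Prop}

\begin{proof}
Use coordinates $(\xi,s,\theta)$ centred at $e$, with $\xi\in\R^{n-2}$ and $|\theta|\le\beta/2$. Let $o=(0,\tau,0)$ and
\[
f=\big(|\xi|^2+s^2+\tau^2-2s\tau\cos\min\{|\theta|,\pi\}\big)^{-\alpha}.
\]
Near $o$ we have $f=d(o,\cdot)^{2-n}$. Away from $o$ the function is locally Lipschitz, and it is $C^1$ off the edge. It is harmonic for $|\theta|<\pi$, while
\[
h:=-\Delta_0f=\frac{(n-2)\tau}s\big(|\xi|^2+(s+\tau)^2\big)^{-n/2}>0\qquad\text{for }|\theta|>\pi .
\]
Extend $h$ by zero. By density of $C_c^\infty(M)$, the identity $-\Delta_0f=h$ holds in $H^{-1}_{loc}$ away from $o$, also across the edge.

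Fix a cut-off $\zeta$, radial about $e$ and equal to $1$ near $e$. Away from $o$ we have $L(\zeta f)=c_n\zeta h+b$, where $b$ is bounded uniformly as $\tau\to0$. Thus $G=\zeta f-L^{-1}b-v$ with $v=L^{-1}(c_n\zeta h)\ge0$. By the maximum principle, $v$ dominates the solution $v_\tau$ of $-\Delta_0v_\tau=h$ in $B(e,2\tau)$ with zero boundary values. By scaling and the strong maximum principle, $v_\tau(o)=c\tau^{2-n}$ with $c>0$. Hence $m(o)\le C-c\tau^{2-n}<0$ for small $\tau$.
\end{proof}

The edge-cone sphere $\Sp^n_\beta$ is the sphere with the curvature $1$ metric
\[
d\rho^2+\cos^2\!\rho\;g_{\Sp^{n-2}}+(\beta/2\pi)^2\sin^2\!\rho\;d\theta^2,\qquad0\le\rho\le\tfrac\pi2,\quad\theta\in\R/2\pi\mathbb Z .
\]
By stereographic projection it is conformal to $\R^{n-2}\times C_\beta$ near each edge point. Theorems \ref{B} and \ref{C} and Proposition \ref{prop:edge} now give an exact criterion.

\begin{Cor}
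Let $\Mb$ be a compact stratified space of constant curvature $1$, locally isometric to edge-cone spheres along its codimension two stratum. All flows converge if and only if all cone angles are at most $2\pi$.
\end{Cor}

\begin{proof}[Proof of Theorem \ref{D}, first part]
Take $\Mb=\Sp^n_\beta/\{\pm1\}$ with $2\pi<\beta<4\pi$. Then $S_0=n(n-1)$, so $Y>0$. The constant test function gives $Y\le(\beta/4\pi)^{2/n}Y(\Sp^n)<Y(\Sp^n)$.

Mondello \cite{Mo} proved that $Y_\ell=Y(\Sp^n)$ if the only singularities are codimension two edges of angle larger than $2\pi$; see also \cite[Theorem 1.1]{AM}. So $Y<Y_\ell$. Proposition \ref{prop:edge} provides a regular point $o$ with $m(o)<0$ and $\cS(o)=Y_\ell$, and Theorem \ref{B}(b) applies.
\end{proof}

\subsection{Isolated cone points}

\begin{proof}[Proof of Theorem \ref{D}, second part]
Let $n\ge4$, and let $k_1$ be the round metric on $\Sp^{n-2}$ with scalar curvature $(n-1)(n-2)$. On $M=\R\times\Sp^{n-2}\times\Sp^1$ consider
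\[
\hat g=ds^2+a(s)^2k_1+a(s)^{-2(n-2)}d\theta^2,
\]
where $a>0$ is smooth, $|a'|\le\frac12$, and $a=1$ for large $|s|$. The volume form does not depend on $a$. The slices $\{s=\mathrm{const}\}$ are minimal, and their second fundamental form has squared norm $(n-1)(n-2)(a'/a)^2$. So the scalar curvature of $\hat g$ is
\[
(n-1)(n-2)R,\qquad R=\frac{1-a'^2}{a^2}.
\]
On functions of $s$, the conformal Laplacian is $c_n(-\partial_s^2+\alpha^2R)$.

Let $g_0=\varrho(s)^2\hat g$, with $\varrho>0$ smooth and $\varrho=e^{-|s|}$ for large $|s|$. Both ends close up as the same scalar-flat cone, with $r=e^{-|s|}$. Let $o$ be the tip $s=+\infty$. Since $\cS(o)=\cS(B_r)\le Y(\Sp^n)$ for small $r$, we have $Y_\ell=\cS(o)$, independently of $a$. Also $Y>0$, because $\hat g$ has bounded geometry and $\inf R>0$.

We build $a$ from left to right. First it rises to a large value $a_+$, stays there on an interval of length $a_+$, and returns to $1$. Stretching a fixed test function over this interval gives $Y\le Ca_+^{-1-2/N}$. So $Y/Y_\ell$ is as small as we wish.

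Afterwards we take $a=\cos\vartheta(s)$. Here $\vartheta$ is compactly supported, $0\le\vartheta\le\frac\pi3$, $|\vartheta'|\le\frac12$, and $\vartheta=\frac\pi3$ on an interval $I$ of length $1$. In this region $R\ge1$, and $R=4$ on $I$.

Let $\phi''=\alpha^2R\phi$, with $\phi=e^{\alpha s}$ near $-\infty$. Then $\phi,\phi'>0$, and $y=\phi'/(\alpha\phi)$ solves $y'=\alpha(R-y^2)$. At the right end of $I$ we get $y\ge2\tanh(2\alpha)>1$. The inequality $y>1$ persists, because $R\ge1$ from there on. Near $+\infty$ we therefore have $\phi=Ae^{\alpha s}+Be^{-\alpha s}$ with $B<0<A$.

By conformal covariance, $A^{-1}\varrho^{-\alpha}\phi$ is annihilated by $L$. It is constant near the other tip, and it equals $r^{2-n}+B/A$ near $o$. So it is $G$, we have $m(o)=B/A<0$, and Theorem \ref{B}(b) applies.
\end{proof}

\begin{Rem}
By \cite{ACM}, both examples carry Yamabe minimizers, which the flows above fail to find. Some questions remain outside our results. Above the level $Y_\ell$ and outside Einstein classes, we do not decide whether concentration occurs at points of zero mass, or at points that are not exactly conical. Nor do we prove that $F$ and $u_\infty$ are independent of the sequence in case ii) of Theorem \ref{A}.
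\end{Rem}

\end{document}
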